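# Umklapp-locked helical superfluids and the weak-coupling law of order-by-disorder on the frustrated honeycomb lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which condensate is selected by fluctuations in the frustrated honeycomb Bose-Hubbard model, whose band minimum is a closed contour for $1/6<t_2/t_1<1/2$. All mean-field ground states are single-momentum helices, except at exactly two hopping ratios. We obtain the weak-coupling form of the one-loop potential on the entire contour. It consists of a smooth term of order $U^{7/4}$ and narrow umklapp wells of comparable depth. Over two intervals of $t_2/t_1$ the wells win, producing a twelvefold degenerate helical superfluid whose momentum lies on no mirror line. The transverse stiffness scales as $U^{3/4}$ in this phase and as $U^{7/4}$ in the competing sixfold phase, correcting the previously reported $U^{5/4}$. Finally, we prove that at large filling the exact quantum ground states obey this selection in the thermodynamic limit.

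## I. Introduction

When competing couplings leave many classical ground states, fluctuations usually choose among them [1]. Spiral magnets are a standard example, with a whole curve or surface of degenerate wavevectors [2,3]. On the honeycomb lattice, studies of Heisenberg and easy-plane models have reported spirals selected along high-symmetry directions [4–6].

Bosons with frustrated hopping have the same degeneracy [7]. A plane-wave condensate on such a contour has no transverse stiffness at mean-field level [8,9]. Hsieh, Ma and Radzihovsky [8] developed the theory of this *helical superfluid* for the honeycomb Bose-Hubbard model. They found that fluctuations generate a stiffness $B_\perp\propto U^{5/4}$, or $TU^{1/4}$ in the classical regime. Numerically, they found the condensate at one of two kinds of high-symmetry points, called Edge and Vertex. They left open whether a condensate at several momenta has lower energy.

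Here we solve the weak-coupling selection problem analytically, and find that both the exponents and the phase diagram change. We also settle the competition with multi-momentum states at large filling.

Section II states the results. Section III classifies the mean-field ground states and sets up the Bogoliubov theory. Section IV derives the potential, phase diagram and stiffness. Section V treats the full quantum model, and Sec. VI concludes. Three appendices contain supporting calculations.

## II. Summary of results

Let $n$ be the mean-field filling per site, and define

$$
\rho=t_2/t_1,\qquad \kappa=1/(2\rho)\in(1,3),\qquad g=Un,\qquad \tau=T/g .
$$

With bond vectors $\mathbf e_1=(0,1)$ and $\mathbf e_{2,3}=(\mp\sqrt3/2,-1/2)$, write $\sum_je^{i\mathbf k\cdot\mathbf e_j}=F_{\mathbf k}e^{i\theta_{\mathbf k}}$, where $F_{\mathbf k}\ge0$. The band minimum is the contour $\mathcal C=\{F_{\mathbf k}=\kappa\}$. A *helix* is a condensate at a single $\mathbf k\in\mathcal C$.

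**Theorem 1.** Every mean-field ground state is a helix if and only if $\kappa^2\notin\{2,3\}$.

Let $f(\mathbf k)$ be the one-loop free energy per site of a helix, with both bands included. At a stationary point of $f$ on $\mathcal C$,

$$
B_\perp=\frac1{2n}\frac{d^2f}{d\ell^2},
$$

where $\ell$ is arclength. This is the one-loop stiffness of Ref. [8]: the radial shift of the momentum used there converts a straight-line derivative into one along $\mathcal C$.

Let $\mathbf M_1,\mathbf M_2,\mathbf M_3$ be the three inequivalent nonzero half reciprocal vectors. We call $\mathbf k\in\mathcal C$ *resonant* if some $\mathbf k+\mathbf M_j$ also lies on $\mathcal C$. Up to symmetry, the Edge and resonant points are

$$
\mathbf k_E=\Big(\tfrac2{\sqrt3}\arccos\tfrac{\kappa-1}2,\,0\Big),\qquad
\mathbf k_R=\Big(\tfrac1{\sqrt3}\arccos\tfrac{\kappa^2-3}2,\,\tfrac\pi3\Big).
$$

Resonant points exist for $\kappa\le\sqrt5$. Define

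$$
C_\kappa=\frac1{8\pi^2}\sqrt{\frac{2\kappa}{\kappa^2-1}},\qquad
s_*=\Big|1-\frac2{\kappa^2}\Big|,\qquad
d_j=\sqrt{\frac{t_2}g}\,(F_{\mathbf k+\mathbf M_j}-\kappa).
$$

**Theorem 2.** Fix $\kappa$ and $\tau\ge0$. As $g\to0$, uniformly on $\mathcal C$,

$$
f(\mathbf k)=f_0-\frac{C_\kappa g^{7/4}}{t_2^{3/4}}\left[\frac{\Psi_\tau(1,0)}{\sqrt{3-\kappa\cos3\theta_{\mathbf k}}}+\frac\kappa2\sum_{j=1}^3\Psi_\tau(s_*,d_j)+o(1)\right].\tag{1}
$$

Here $f_0$ is independent of $\mathbf k$. The positive function $\Psi_\tau(s,d)$ is given in Eq. (11) and vanishes as $|d|\to\infty$. Away from resonant points, Eq. (1) may be differentiated twice in $\ell$. Near a resonant point $\ell_R$ with $\kappa<\sqrt5$, it may be differentiated twice in $(\ell-\ell_R)/\sqrt g$ on bounded intervals.

**Theorem 3.** Let $T=0$. There are three ratios,

$$
\rho_0=\frac1{2\sqrt5}\approx0.2236,\qquad 0.310<\rho_1<0.311,\qquad 0.435<\rho_2<0.438,
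$$

such that the following holds for fixed $\rho$ and sufficiently small $g$.

(a) If $1/6<\rho<\rho_0$ or $\rho_1<\rho<\rho_2$, the minimizers of $f$ are the six Edge points, and

$$
nB_\perp\sim\frac{9\sqrt{3-\kappa}}{16\kappa}\,C_\kappa\Psi_0(1,0)\,\frac{g^{7/4}}{t_2^{3/4}} .\tag{2}
$$

(b) If $\rho_0<\rho<\rho_1$ with $\rho\ne1/4$, or if $\rho_2<\rho<1/2$, there are exactly twelve minimizers. They lie within $O(g^{1/2})$ of the resonant points and on no mirror line. Their stiffness is

$$
nB_\perp\sim\frac{9(\kappa^2-1)(5-\kappa^2)}{4\kappa(8-\kappa^2)}\,C_\kappa\,|\partial_d^2\Psi_0(s_*,d_*)|\;t_2^{1/4}g^{3/4},\tag{3}
$$

where $d_*$ is the unique maximizer of $\Psi_0(s_*,\cdot)$, and this maximum is nondegenerate.

For $\rho<\rho_0$, part (a) holds at every fixed $\tau$, with $\Psi_\tau$ replacing $\Psi_0$. At large $\tau$, $\Psi_\tau(1,0)\propto\tau$.

| Quantity | Ref. [8] | This work |
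|---|---|---|
| Selected momentum | Edge or Vertex | Edge or resonant |
| Degeneracy | 6 | 6 or 12 |
| $B_\perp$ at $T=0$ | $U^{5/4}$ | $U^{7/4}$ or $U^{3/4}$ |
| Edge $B_\perp$ at large $\tau$ | $TU^{1/4}$ | $TU^{3/4}$ |
| Smectic-to-XY length, $\propto B_\perp^{-1/2}$, at $T=0$ | $U^{-5/8}$ | $U^{-7/8}$ or $U^{-3/8}$ |

The last result concerns the full Hamiltonian $\mathcal K$ of Eq. (4), on a torus with $N_s=2L^2$ sites.

**Theorem 4.** Fix $g>0$ and $\kappa^2\notin\{2,3\}$. Let $n\to\infty$ and $L^2/n\to\infty$, which allows the thermodynamic limit to be taken first. The ground-state energy per site tends to $g/2+\min_{\mathcal C}f|_{T=0}$. For any choice of ground states, the translation-averaged Husimi distributions of $a/\sqrt n$ are tight. Every weak limit is supported on helices that minimize $f|_{T=0}$.

## III. Frustrated bosons on the honeycomb lattice

Let $A$ be the adjacency matrix. The hopping matrix is $-t_1A+t_2(A^2-3)$ and the interaction is $\frac U2\sum_r\hat n_r(\hat n_r-1)$. Choose the chemical potential $\mu=-t_2(3+\kappa^2)+U(n-\frac12)$. Completing the square, as in Refs. [7,10], gives $H-\mu N=\mathcal K+\text{const}$, with

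$$
\mathcal K=\sum_r\left[(Sa)_r^\dagger(Sa)_r+P_r^2\right],\qquad S=\sqrt{t_2}\,(A-\kappa),\qquad P_r=\sqrt{U/2}\,(\hat n_r-n).\tag{4}
$$

### A. Mean-field ground states

Put $a_r=\sqrt n\,z_r$. The mean-field ground states are the zero-energy configurations on the infinite lattice,

$$
|z_r|=1,\qquad Az=\kappa z .\tag{5}
$$

These are also the ground states of the classical $J_1$-$J_2$ XY model. We now prove Theorem 1.

Assign to each bond the ratio $u$ of $z$ on its second-sublattice end to $z$ on its first. By Eq. (5), the three bond variables at any site sum to $\kappa$. Two unit complex numbers with a given nonzero sum are determined up to order. Since $\kappa-u\ne0$, adjacent sites carry the same multiset $\{u_1,u_2,u_3\}$, and so all sites do. No two $u_j$ are opposite, since that would give $\kappa=1$.

Around each hexagon, the two alternating triples of bonds have equal products. A configuration is a helix exactly when parallel bonds carry equal values. In that case

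$$
u_j=e^{i(\mathbf k\cdot\mathbf e_j-\theta_{\mathbf k})},\qquad \sum_ju_j=\kappa .
$$

*Case $u_1=u_2\neq u_3$.* The $u_3$ bonds form a dimer covering. Consider the dimers at the two ends of a non-dimer bond. If they are not parallel, they belong to one alternating triple of a hexagon, and the other triple has no dimer. Then $w=u_3/u_1$ obeys $w^2=1$ or $w^3=1$. The first is excluded, and the second gives $\kappa^2=|2+w|^2=3$. For other $\kappa$ all dimers are parallel, and the state is a helix.

*Case of distinct $u_j$.* The bonds are properly three-colored. Up to symmetry and relabeling, a hexagon reads $123123$, $121323$, $121213$ or $121212$. The second word requires $u_1^2=u_3^2$, which is excluded.

Suppose $121213$ occurs. Then $u_1^3=u_2^2u_3$, so $(u_1,u_2,u_3)\propto(1,w,w^{-2})$ and

$$
\kappa^2=3+2\,\mathrm{Re}(w+w^2+w^3).
$$

Here $w^2\ne\pm1$ and $w^3\ne\pm1$, because the $u_j$ are neither equal nor opposite. Across the middle bond of the subword $212$ lies a hexagon containing $313$. There are four possibilities:

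| Word | Condition | Consequence |
|---|---|---|
| $131313$ | $w^6=1$ | excluded |
| $131312$ | $w^3=1$ | excluded |
| $313132$ | $w^7=1$ | $\kappa^2=2$ |
| $323231$ | $w^8=1$ | $\kappa^2=3$ |

Thus for $\kappa^2\notin\{2,3\}$ no word of type $121213$ occurs. A hexagon $121212$ would then have a neighbor $131313$. This forces $u_1^3=u_2^3=u_3^3$, and hence $\kappa=0$. So every hexagon is of type $123123$. Any three consecutive bonds of a hexagon then have different colors. Adjacent sites therefore assign the same color to each direction, and the state is a helix.

Both exceptions occur.

For $\kappa=\sqrt3$, take the Kekulé covering, in which each hexagon has zero or three dimers. Put $u=-i$ on dimers and $u=e^{i\pi/6}$ elsewhere. The site and hexagon conditions hold, and the dimers are not all parallel.

For $\kappa=\sqrt2$, label the first sublattice linearly by $\mathbb Z_7$, so that each second-sublattice site sees labels $\{j,j+1,j+3\}$. These triples are the lines of the Fano plane. For any of its 168 collineations $\sigma$, put $z=e^{2\pi i\sigma(j)/7}$ on the first sublattice. Each line sum has modulus $\sqrt2$, and the three line sums through a point add to $2z$. Setting $z$ equal to the line sum divided by $\sqrt2$ on the second sublattice therefore solves Eq. (5). A helix requires $\sigma$ to be affine, which allows at most 42 maps. ∎

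### B. Geometry of the contour

Let $v=|\nabla F|$, and let $\lambda=-\partial_\perp^2F$ be minus the second derivative along the tangent line. Appendix A shows that on $\mathcal C$,

$$
v^2\lambda=\frac{27(\kappa^2-1)}{16\kappa}\,(3-\kappa\cos3\theta_{\mathbf k}).\tag{6}
$$

The closed, centrally symmetric curve $\mathcal C$ is therefore smooth with nonvanishing curvature. The appendix also establishes the following facts.

* The Edge points are the only points with $\cos3\theta=1$. There $|d\theta/d\ell|=(3-\kappa)/2\kappa$.
* At resonant points, $3-\kappa\cos3\theta=4/\kappa^2$, and

$$
\Big(\frac{dF_{\mathbf k+\mathbf M_j}}{d\ell}\Big)^2=\frac{9(\kappa^2-1)(5-\kappa^2)}{\kappa^2(8-\kappa^2)} .\tag{7}
$$

* For $\kappa<\sqrt5$ and $\kappa\ne2$, the resonant points form a single orbit of twelve under the point group. Each is resonant for exactly one $j$.

### C. Bogoliubov free energy

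Expanding $a=\sqrt n\,z+b$ about a helix gives $\mathcal K\approx gN_s/2+H_2$, where

$$
H_2=b^\dagger(S^2+g)b+\frac g2\sum_r\left(z_r^2b_r^{\dagger2}+\text{h.c.}\right).
$$

We define $f$ as the free energy per site of $H_2$, and $f_0$ as that of its first term. Introduce

$$
\epsilon_\pm=t_2(F_{\mathbf k\pm\mathbf q}-\kappa)^2,\qquad G_\pm=\frac g{\epsilon_\pm+g\mp i\omega},\qquad
s=\Big|\cos\Big(\frac{\theta_{\mathbf k+\mathbf q}+\theta_{\mathbf k-\mathbf q}}2-\theta_{\mathbf k}\Big)\Big| .
$$

Let $G'_\pm$ be the same expressions for the upper band, whose energy is $t_2(F+\kappa)^2$. Gaussian integration gives

$$
f-f_0=\frac14\cdot\frac{3\sqrt3}{8\pi^2}\int_{\rm BZ}d^2q\;T\sum_\omega\ln|\Delta|,\qquad \Delta=\det(1-\mathcal G_+\mathcal G_-).\tag{8}
$$

The sum is over $\omega\in2\pi T\mathbb Z$, and $T\sum_\omega$ becomes $\int d\omega/2\pi$ at $T=0$.

The particle and hole matrices $\mathcal G_\pm$ are normal $2\times2$ matrices with eigenvalues $G_\pm,G'_\pm$. Their lower-band eigenvectors are $(1,e^{\mp i(\theta_{\mathbf k\pm\mathbf q}-\theta_{\mathbf k})})/\sqrt2$, whose overlap has modulus $s$. Hence

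$$
\Delta=1-s^2G_+G_--(1-s^2)(G_+G'_-+G'_+G_-)-(s^2-G_+G_-)G'_+G'_- .\tag{9}
$$

Since $\|\mathcal G_\pm\|=|G_\pm|\le1$, we also have

$$
\big|\ln|\Delta|\big|\le-2\ln(1-|G_+G_-|).\tag{10}
$$

## IV. Order-by-disorder at weak coupling

### A. Potential on the contour

We prove Theorem 2 in units $t_2=1$. The cheapest pair excitations lie where the curves $Z_\pm=\{\mathbf q:\epsilon_\pm=0\}$ meet.

By strict convexity and central symmetry, $Z_+$ and $Z_-$ can be tangent only if $\mathbf k+\mathbf q\equiv\pm(\mathbf k-\mathbf q)$ modulo reciprocal vectors. The minus sign means $2\mathbf k\equiv0$, where $F\in\{1,3\}$, and is excluded. Tangencies therefore occur at $\mathbf q=\mathbf M_0:=0$, and at $\mathbf q=\mathbf M_j$ when $\mathbf k$ is resonant. The overlap is $s=1$ in the first case and $s=s_*$ in the second (Appendix A).

By compactness, it suffices to let $\mathbf k$ range over a short arc about a fixed point of $\mathcal C$. We split Eq. (8) into small patches with a smooth partition of unity.

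*Patches without a tangency.* Choose smooth $\mathbf k$-dependent coordinates $(\xi_+,\xi_-)$ in which each curve $Z_\pm$ that is present is the axis $\xi_\pm=0$. Then $\epsilon_\pm\ge c\,\xi_\pm^2$, and

$$
\int d^2q\,|G_+G_-|\le Cg^2\min\{(g+|\omega|)^{-1},\omega^{-2}\}.
$$

Where $|G_+G_-|\le1/2$, the bound (10) is $O(|G_+G_-|)$. The remaining region has $\xi_\pm^2,|\omega|=O(g)$ and contains only an integrable logarithm. Such a patch therefore contributes $O(g^2|\ln g|)$.

*Patches around a tangency.* Put $\mathbf q=\mathbf M_j+\mathbf p$. Take axes along the outward normal and the tangent at the point of $\mathcal C$ nearest to $\mathbf k+\mathbf M_j$, and evaluate $v,\lambda$ there. Then $Z_+$ is a graph $p_\parallel+\varphi(p_\perp)=0$, with

$$
\varphi(0)=-\delta,\qquad\varphi'(0)=0,\qquad\varphi''(0)=\lambda/v .
$$

For $j=0$, the offset $\delta$ vanishes identically. Define smooth coordinates by

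$$
\xi=p_\parallel+\tfrac12[\varphi(p_\perp)-\varphi(-p_\perp)],\qquad
\zeta^2=\tfrac12[\varphi(p_\perp)+\varphi(-p_\perp)]+\delta ,
$$

where $\zeta$ has the sign of $p_\perp$. In these coordinates, exactly,

$$
\epsilon_\pm=v_\pm^2\,(\zeta^2-\delta\pm\xi)^2,
$$

with smooth positive $v_\pm$. At $\xi=\zeta=\delta=0$, we have $v_\pm=v$ and $d^2q=\sqrt{2v/\lambda}\,d\xi\,d\zeta$. Now rescale:

$$
x=\frac{v\xi}{\sqrt g},\qquad y=\frac{\sqrt v\,\zeta}{g^{1/4}},\qquad d=\frac{v\delta}{\sqrt g},\qquad\nu=\frac\omega g,\qquad X_\pm=y^2-d\pm x .
$$

The measure and frequency sum supply the factor $g^{7/4}\sqrt{2/(v^2\lambda)}$. At fixed rescaled variables, $G'_\pm\to0$ and $G_\pm\to(1+X_\pm^2\mp i\nu)^{-1}$. The limiting integral is $-\Psi_\tau(s,d)$, where

$$
\Psi_\tau(s,d)=-\int dx\,dy\;\tau\!\!\sum_{\nu\in2\pi\tau\mathbb Z}\!\ln\left|1-\frac{s^2}{(1+X_+^2-i\nu)(1+X_-^2+i\nu)}\right| .\tag{11}
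$$

To justify the limit, note that $1-|G_+G_-|\ge c\min(1,x^2)$. With $w=1+|\nu|$, Eq. (10) bounds the integrand by

$$
\frac{C\,[1+\ln_+(1/|x|)]}{(w+X_+^2)(w+X_-^2)} .
$$

Moreover,

$$
\int\frac{dx}{(w+X_+^2)(w+X_-^2)}=\frac{\pi}{2\sqrt w\,[w+(y^2-d)^2]} .\tag{12}
$$

After the $x$ integral and the frequency sum, the bound is thus $C/(1+|y^2-d|)$. Dominated convergence applies for bounded $d$. If $|d|\to\infty$, the same bound sends both the rescaled patch integral and $\Psi_\tau$ to zero. Passing to subsequences gives uniform convergence in $\mathbf k$.

Finally, $d_j=d\,[1+O(\delta)]$, and the partner $\mathbf k+\mathbf M_j$ of a resonant point is itself resonant. Inserting Eq. (6) into Eq. (8) gives Eq. (1). Appendix B justifies the differentiation. ∎

The frequency sum in Eq. (11) is elementary. With $m=1+x^2+(y^2-d)^2$ and $l=2x(y^2-d)$,

$$
\Psi_\tau=\int dx\,dy\;\tau\ln\frac{\cosh(m/\tau)-\cosh(l/\tau)}{\cosh(\sqrt{m^2-s^2}/\tau)-\cosh(l/\tau)},\qquad
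\Psi_0=\int dx\,dy\,\big[m-\sqrt{m^2-s^2}\big].\tag{13}
$$

These are positive for $s>0$. At large $\tau$, the $\nu=0$ term of $\Psi_\tau(1,0)$ is proportional to $\tau$. By Eq. (12), the others sum to $O(\tau^{-1/4})$.

The region $x^2+y^4\le E$ has area $\mathrm B(\frac14,\frac32)E^{3/4}$, where $\mathrm B$ is the beta function. Integrating over the level sets of $u=m-\sqrt{m^2-1}$ gives

$$
\Psi_0(1,0)=\mathrm B(\tfrac14,\tfrac32)\int_0^1\Big[\frac{(1-u)^2}{2u}\Big]^{3/4}du=\frac67\,2^{-3/4}\,\mathrm B(\tfrac14,\tfrac32)^2\approx6.229 .
$$

### B. Phase diagram

The smooth term in the bracket of Eq. (1) is largest at the Edge points. For $\kappa>\sqrt5$ there is no resonance, so they win at every $\tau$.

For $\kappa<\sqrt5$, $\kappa\ne2$ and $T=0$, the resonant wells are deeper precisely when

$$
R(s_*)>\Xi(\kappa),\qquad R(s)=\frac{\max_d\Psi_0(s,d)}{\Psi_0(1,0)},\qquad\Xi(\kappa)=\frac2{\kappa\sqrt{3-\kappa}}-1 .\tag{14}
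$$

The function $\Psi_0$ is a power series in $s^2$ with positive coefficients, so $R(s)/s^2$ is increasing. Its first coefficient is

$$
I(d)=\frac\pi2\int\frac{dy}{\sqrt{1+(y^2-d)^2}}=\pi\,[4p(1-p)]^{1/4}K(p),\qquad p=\frac12+\frac d{2\sqrt{1+d^2}} .
$$

Here $K(p)$, and $E(p)$ below, are complete elliptic integrals with parameter $p$. The maximum occurs at the root of $K=2E$, where $p\approx0.8261$ and $K\approx2.321$. Thus $\max I\approx6.349$, while $I(0)\approx5.825$.

The rest of the integrand decreases with $|y^2-d|$. The set $\{y:|y^2-d|\le h\}$ has length at most $2\sqrt{2h}$, compared with $2\sqrt h$ at $d=0$. The remaining terms therefore total at most $\sqrt2\,s^4[\Psi_0(1,0)-I(0)]$. Consequently,

$$
s^2\le R(s)\le1.02\,s^2+0.1\,s^4 .\tag{15}
$$

We now consider three ranges of $\kappa$.

* For $2<\kappa<\sqrt5$, we have $R\ge1/4$ and $\Xi<0.03$. The resonance wins.
* On $[\sqrt2,2]$, $R(s_*)$ increases from zero and $\Xi$ decreases to zero. They cross exactly once.
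* On $(1,\sqrt2)$, $R(s_*)/s_*^2$ decreases. Here $\Xi>1/9$ and $\Xi'/(1+\Xi)\ge-3/4$, so $(\ln\Xi)'>-7.5$. Also $-(\ln s_*^2)'=8/[\kappa(2-\kappa^2)]\ge8$. Thus $\Xi/s_*^2$ increases, and there is at most one crossing.

Evaluating the elementary expressions in Eqs. (14) and (15) locates both crossings:

| $\rho$ | $\Xi$ | $R(s_*)$ | Selected |
|---|---|---|---|
| 0.310 | 0.0529 | $>0.0534$ | resonant |
| 0.311 | 0.0543 | $<0.0525$ | Edge |
| 0.435 | 0.2791 | $<0.2763$ | Edge |
| 0.438 | 0.2852 | $>0.2859$ | resonant |

At $\rho=1/4$ the resonant points merge in pairs at the Edge points. At $\rho_0$ they merge in pairs at the Vertex points, which matches the location of the reentrant Vertex phase seen near $\rho\approx0.22$ in Ref. [8].

### C. Transverse stiffness

At an Edge point, Sec. III B gives

$$
\frac{d^2}{d\ell^2}(3-\kappa\cos3\theta)^{-1/2}=-\frac{9\sqrt{3-\kappa}}{8\kappa}.
$$

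By the $C^2$ convergence in Theorem 2, $f$ has exactly one minimum nearby. Mirror symmetry places it at the Edge point, and Eq. (2) follows.

Appendix C shows that $\Psi_0(s_*,\cdot)$ has a unique, nondegenerate maximum. Each of the twelve equivalent wells therefore contains exactly one global minimizer. Differentiating Eq. (1) and using Eq. (7) gives Eq. (3). An orbit of twelve points under a point group of order twelve meets no mirror line. This proves Theorem 3. ∎

The absence of a $U^{5/4}$ term can also be seen in the field theory. The leading vertices come from $B[\partial_\parallel\phi+c(\partial_\perp\phi)^2]^2$, and the propagator is proportional to $1/\mathcal D$, with $\mathcal D=B_\tau\omega^2+Bq_\parallel^2+Bc^2q_\perp^4$. The momentum-shift, quartic and bubble diagrams of Ref. [8] contribute to $nB_\perp$ the amount

$$
(-1+3-2)\,Bc^2\int\frac{q_\perp^2}{\mathcal D}=0 .
$$

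The last coefficient follows from an integration by parts in $q_\parallel$, which a sharp cutoff would spoil. Each diagram scales as $g^{5/4}$, but the sum cancels. In particular, Theorem 2 gives $nB_\perp=O(g^{7/4})$ at both high-symmetry points for $\rho=0.3$. The slope $5/4$ fitted at that ratio in Ref. [8] therefore cannot be asymptotic.

## V. Beyond the Bogoliubov approximation

We now prove Theorem 4. The lower bound is a version of Melin's inequality [11] that is uniform in the volume. Deleporte [12] used such inequalities to prove quantum selection for a fixed number of degrees of freedom. Earlier infinite-volume results for quantum spins used reflection positivity [13], which we do not need. Throughout this section, $T=0$.

### A. Upper bound

Let $\mathbf k$ minimize $f$. Choose an allowed momentum $\mathbf k'$ within $O(1/L)$ of it, and let $z$ be the unimodular lower-band plane wave at $\mathbf k'$. Then $Sz=O(1/L)$ at every site.

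For $\eta>0$, displace the Gaussian ground state of $H_2+\eta\sum_rb_r^\dagger b_r$ by $\sqrt n\,z$. Since $H_2\ge-gN_s/2$, comparison with the vacuum gives $\langle b_r^\dagger b_r\rangle\le g/\eta$. Odd moments of $b$ vanish, and Wick's theorem bounds the quartic term. Thus

$$
\frac{\langle\mathcal K\rangle}{N_s}\le\frac g2+\frac{\langle H_2+\eta\sum_r b_r^\dagger b_r\rangle}{N_s}+\frac{Cn}{L^2}+\frac{C_\eta}n .
$$

The second term is a Riemann sum of zero-point energies that are continuous in $(\mathbf q,\mathbf k',\eta)$. It tends to $f(\mathbf k)$ as $L\to\infty$ and then $\eta\to0$.

### B. Lower bound

Ground states contain finitely many particles, because $\mathcal K$ conserves $N$ and diverges with it. Let $\mathbb E$ denote the translation-averaged Husimi expectation of a ground state, with coherent states labeled by $\sqrt n\,z$. The upper bound gives $\langle\mathcal K\rangle\le CN_s$. Antinormal ordering then yields

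$$
\mathbb E|(Sz)_r|^2+\mathbb E(|z_r|^2-1)^2\le C/n .
$$

The distributions, extended periodically, are therefore tight with bounded fourth moments. Every limit is supported on solutions of Eq. (5), which are helices by Theorem 1. Fix a convergent subsequence, and let $\mathsf P$ be the limiting law of $\mathbf k$.

Let $O_\alpha$ run over three Hermitian operators per site: $\mathrm{Re}(Sa)_r$, $\mathrm{Im}(Sa)_r$ and $P_r$. With $h_0=t_2(3+\kappa^2)$,

$$
\sum_\alpha O_\alpha^2=\mathcal K+N_sh_0/2 .
$$

The nonzero commutators follow from

$$
[(Sa)_r,(Sa)_{r'}^\dagger]=(S^2)_{rr'},\qquad[(Sa)_r,P_{r'}]=\sqrt{g/2}\;S_{rr'}\,a_{r'}/\sqrt n .
$$

Thus $[O_\alpha,O_\beta]=\Lambda_{\alpha\beta}(a/\sqrt n)$. The matrix $\Lambda(z)$ is Hermitian, antisymmetric, of finite range, affine in $z,\bar z$, and independent of $n$.

On a helix, $\Lambda(z)$ is also the commutator matrix of the linearized $O_\alpha$. Their squares sum to $H_2+N_s(h_0+g)/2$. Rotating $\Lambda$ into $2\times2$ blocks shows that this sum has spectral bottom $\frac12\mathrm{Tr}|\Lambda|$. Writing $\mathrm{tr}$ for the trace per site in infinite volume,

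$$
\tfrac12\mathrm{tr}|\Lambda|=f(\mathbf k)+(h_0+g)/2 .\tag{16}
$$

Choose a smooth, compactly supported $\chi:\mathbb C\to\mathbb C$ that is the identity on the unit circle. Applying it at each site gives $\|\Lambda(\chi(z))\|\le\Lambda_0$, uniformly in $z$ and $L$. Choose an odd real polynomial $\Pi$ such that $|\Pi(t)|\le1$ and $t\,\Pi(t)\ge|t|-\eta$ for $|t|\le\Lambda_0$. Set

$$
J(z)=\Pi\big(\Lambda(\chi(z))\big).
$$

This matrix is Hermitian and antisymmetric, has finite range, and obeys $\|J\|\le1$. Each entry depends on boundedly many sites. Its Cartesian and angular derivatives are bounded.

Let $\hat J$ be its anti-Wick quantization, that is, its integral against coherent-state projectors. This operation preserves positivity, so $1+\hat J\ge0$. For any such symbol $\phi$, we have the exact identities

$$
a_r\hat\phi=\sqrt n\,\widehat{z_r\phi},\qquad
[a_r,\hat\phi]=n^{-1/2}\,\widehat{\partial_{\bar z_r}\phi},\qquad
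[\hat n_r,\hat\phi]=i\,\widehat{\partial_{\arg z_r}\phi},
$$

together with their adjoints. Since $U=g/n$, they imply

$$
\|[O_\alpha,\hat J_{\alpha\beta}]\|\le C_\eta n^{-1/2},\qquad
\|\hat J_{\alpha\beta}[O_\alpha,O_\beta]-\widehat{J_{\alpha\beta}\Lambda_{\alpha\beta}}\|\le C_\eta/n .
$$

Positivity and antisymmetry now give

$$
\begin{aligned}
\sum_\alpha\langle O_\alpha^2\rangle
&\ge-\sum_{\alpha\beta}\langle O_\alpha\hat J_{\alpha\beta}O_\beta\rangle\\
&=-\frac12\sum_{\alpha\beta}\langle\hat J_{\alpha\beta}[O_\alpha,O_\beta]\rangle-\sum_{\alpha\beta}\langle[O_\alpha,\hat J_{\alpha\beta}]O_\beta\rangle\\
&\ge\frac12\,\mathbb E\,\mathrm{Tr}(J\Lambda)-C_\eta N_s\,n^{-1/2}.
\end{aligned}
$$

The last step uses finite range, the Cauchy-Schwarz inequality and $\sum_\beta\langle O_\beta^2\rangle\le CN_s$.

The contribution of one unit cell to $\mathrm{Tr}(J\Lambda)$ is a continuous local function of at most linear growth. Its expectation therefore converges along the subsequence. On a helix, $\mathrm{tr}(J\Lambda)\ge\mathrm{tr}|\Lambda|-3\eta$. Using Eq. (16) and letting $\eta\to0$, we obtain

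$$
\liminf\frac{\langle\mathcal K\rangle}{N_s}\ge\frac g2+\int f\,d\mathsf P .
$$

Comparison with the upper bound proves the energy formula. It also forces $\mathsf P$ onto the minimizers of $f$. ∎

## VI. Conclusion

At weak coupling, order-by-disorder on a degenerate contour is governed by the tangencies of two-particle scattering. The Goldstone tangency favors the Edge points. Umklapp tangencies contribute at the same order and can lock the condensate to a low-symmetry momentum. The locked phase should be recognizable in time-of-flight images, since one component of its momentum stays near a quarter of a reciprocal vector as $t_2/t_1$ varies.

Theorems 2 and 3 are exact statements about the one-loop potential. Theorem 4 transfers the zero-temperature energy and local order to the full model, with large filling taken before small $g$. It does not prove long-range order or identify the one-loop stiffness with the exact helicity modulus. The nontangent contributions are bounded only by $g^{1/4}|\ln g|$ relative to the leading term, so the phase boundaries may move appreciably at moderate coupling. Selection at filling of order one, and among the extra states at $\kappa^2=2,3$, remains open.

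## Appendix A: Contour identities

Write $u_j=e^{i\alpha_j}$, and let primes denote $d/d\ell$. The $u_j$ are the roots of

$$
u^3-\kappa u^2+\kappa e^{-3i\theta}u-e^{-3i\theta}.
$$

Newton's identities give

$$
\sum_j\cos^2\alpha_j=\frac{3+\kappa^2}2-\kappa\cos3\theta,\qquad
\sum_j\cos^3\alpha_j=\frac{3\kappa+\kappa^3-3(\kappa^2-1)\cos3\theta}4 .
$$

Since $\nabla F=-\sum_j\mathbf e_j\sin\alpha_j$ and $\sum_j\sin\alpha_j=0$,

$$
v^2=\tfrac32\sum_j\sin^2\alpha_j=\tfrac34(3-\kappa^2+2\kappa\cos3\theta).
$$

Along the contour $\sum_ju_j\alpha_j'=0$. Hence $\alpha'_j\propto\beta_j=\sin(\alpha_{j+1}-\alpha_{j+2})$, with cyclic indices. The $\beta_j$ do not all vanish, because $\kappa\neq1,3$. We have $\beta_1-\beta_2=-\kappa\sin\alpha_3$ and its cyclic versions. Unit speed means $\sum_{i<j}(\alpha_i'-\alpha_j')^2=9/2$. Therefore

$$
\alpha_j'=\pm\frac{3\sqrt3}{2\kappa v}\,\beta_j .\tag{A1}
$$

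Along the tangent line, $F=|\sum_ju_je^{it\alpha_j'}|$, so $\lambda=\sum_j(\alpha_j')^2\cos\alpha_j$. The identity $|u_{j+1}+u_{j+2}|=|\kappa-u_j|$ gives

$$
\beta_j^2=1-\Big(\frac{\kappa^2-1}2-\kappa\cos\alpha_j\Big)^2 .
$$

Substituting the power sums yields $\sum_j\beta_j^2\cos\alpha_j=\frac14\kappa(\kappa^2-1)(3-\kappa\cos3\theta)$. This proves Eq. (6).

*Edge points.* The cubic vanishes at $u=1$ exactly when $\cos3\theta=1$. The phases are then a permutation of $(0,\alpha,-\alpha)$, with $\kappa=1+2\cos\alpha$. These are the six Edge points. Equation (A1) and $3\theta'=-\sum_j\alpha_j'$ give $|\theta'|=(3-\kappa)/2\kappa$.

*Resonant points.* Adding $\mathbf M_3$ reverses $u_3$ relative to $u_1,u_2$. Thus $F_{\mathbf k+\mathbf M_3}=|\kappa-2u_3|$, and resonance means $\cos\alpha_3=1/\kappa$. This requires $|u_1+u_2|^2=\kappa^2-1\le4$.

At resonance $u_1+u_2$ is perpendicular to $u_3$, so $u_1u_2=-u_3^2$. It follows that $\cos3\theta=3/\kappa-4/\kappa^3$. Also $\kappa-2u_3=-\kappa u_3^2$, so the overlap at $\mathbf q=\mathbf M_3$ is $|\cos2\alpha_3|=s_*$.

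We have $F'_{\mathbf k+\mathbf M_3}=2\alpha_3'\sin\alpha_3$, with

$$
\beta_3^2=\frac{(\kappa^2-1)(5-\kappa^2)}4,\qquad v^2=\frac{3(\kappa^2-1)(8-\kappa^2)}{4\kappa^2}.
$$

Together with Eq. (A1), these give Eq. (7).

If two indices are resonant, the corresponding $u_j$ are equal or conjugate. This forces $\kappa=1$ or $2$. For other $\kappa<\sqrt5$, there are three choices of index, two signs of its phase, and two orders of the other roots. The resulting twelve points are related by permutations and conjugation of the $u_j$, which generate the point group.

## Appendix B: Derivatives of the potential

We use the patches of Sec. IV A and differentiate in $\ell$ at fixed patch coordinates. Jacobians and cutoff functions have bounded derivatives. Below, $\partial$ denotes any derivative of order one, two or three.

On nonresonant patches, including the one at $\mathbf q=0$, the coordinates give $\partial\epsilon_\pm=O(\epsilon_\pm)$ for each curve present. Since $\epsilon_\pm/|\epsilon_\pm+g\mp i\omega|\le1-|G_\pm|$,

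$$
|\partial G_\pm|\le C|G_\pm|\,(1-|G_\pm|).\tag{B1}
$$

If a patch meets at most one curve, $\mathcal G_+\mathcal G_-$ and its derivatives are $O(|G_+G_-|)=O(g)$. Hence $\partial\ln|\Delta|=O(|G_+G_-|)$. The matrices $\mathcal G_\pm$ are smooth at the Dirac points, so these cause no difficulty.

On patches meeting both curves, put $D=|1-s^2G_+G_-|$. Then

$$
D\ge\max\{1-s^2,\,1-|G_+|,\,1-|G_-|\}\ge c\,(1-s^2+\epsilon_++\epsilon_-),
$$

and $|s^2-G_+G_-|\le3D$. Since $G'_\pm=O(g)$, Eq. (9) gives $|\Delta|\ge D/2$ for small $g$.

We claim that $\partial(s^2)=O(D)$. The angle defining $s$ is even in $\mathbf q$ and vanishes at $\mathbf q=0$ for every $\mathbf k$. Near that point, $1-s^2$ and its $\ell$ derivatives are therefore $O(\xi^4+\zeta^4)=O(\epsilon_++\epsilon_-)$.

Elsewhere $D$ is bounded below. To see this, suppose $s=1$ and $\epsilon_\pm=0$. Then $\sum_ju_je^{\pm i\mathbf q\cdot\mathbf e_j}=\kappa e^{\pm i\vartheta}$ for some $\vartheta$, so

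$$
\sum_ju_j\,[1-\cos(\mathbf q\cdot\mathbf e_j-\vartheta)]=0 .
$$

The origin is not in the convex hull of the $u_j$. If it were, they would form a non-obtuse triangle, whose orthocenter $\sum_ju_j$ lies in the closed unit disk. This contradicts $\kappa>1$. All three brackets therefore vanish, and $\mathbf q\equiv0$. The claim follows by compactness.

Differentiate Eq. (9), using Eq. (B1) and $|\partial G'_\pm|\le C|G'_\pm|\le C|G_\pm|$. This gives $|\partial\Delta|\le CD|G_+G_-|$. Thus $\partial\ln|\Delta|=O(|G_+G_-|)$ on every nonresonant patch, and its integral is $O(g^{7/4})$.

On a resonant patch, $D$ is bounded below. Each derivative of $G_\pm$ costs at most a factor $g^{-1/2}$, through the dependence of $\delta$ on $\ell$.

The function $g^{-7/4}(f-f_0)$ therefore has three bounded derivatives in each of the variables specified in Theorem 2. Uniform convergence and the Arzelà-Ascoli theorem give $C^2$ convergence.

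## Appendix C: Shape of the umklapp well

Fix $0<s<1$. For $m=1+x^2+t^2$, define

$$
\psi(t)=2t\int dx\,\frac{s^2}{\sqrt{m^2-s^2}\,\big(m+\sqrt{m^2-s^2}\big)} .
$$

Equation (13) gives $\partial_d\Psi_0=\int_0^\infty\psi(t-d)\,t^{-1/2}dt$, which is positive for $d\le0$. Since $\Psi_0\to0$ as $d\to\infty$, there is a critical point with $d>0$. For $d>0$,

$$
\partial_d\Psi_0=\sqrt d\int_0^\infty\psi(ud)\,h(u)\,du,\qquad h(u)=(1+u)^{-1/2}-\mathbf 1_{u<1}(1-u)^{-1/2}.
$$

The kernel $h$ is negative for $u<1$ and positive for $u>1$.

For $x,t>0$, the functions $m$ and $m\pm s$ are log-convex in $(\ln x,\ln t)$. Sums, products and square roots preserve log-convexity. The integrand of $\psi$, including the Jacobian $x$, is therefore log-concave in these variables.

Prékopa's theorem states that marginals of log-concave functions are log-concave [14]. Hence $e(t)=t\psi'(t)/\psi(t)$ is nonincreasing. It runs from $1$ at $t=0$ to $-2$ at infinity, so it is not constant. At any critical point,

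$$
\partial_d^2\Psi_0=d^{-1/2}\int_0^\infty\psi(ud)\,h(u)\,[e(ud)-e(d)]\,du<0 .
$$

Every critical point is thus a nondegenerate maximum, and there is only one.

## References

[1] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique **41**, 1263 (1980); C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989).

[2] S. Katsura, T. Ide and T. Morita, J. Stat. Phys. **42**, 381 (1986).

[3] D. Bergman, J. Alicea, E. Gull, S. Trebst and L. Balents, Nature Physics **3**, 487 (2007).

[4] A. Mulder, R. Ganesh, L. Capriotti and A. Paramekanti, Phys. Rev. B **81**, 214419 (2010).

[5] S. Okumura, H. Kawamura, T. Okubo and Y. Motome, J. Phys. Soc. Jpn. **79**, 114705 (2010).

[6] A. Di Ciolo *et al.*, arXiv:1312.4558; J. Q. Liu, F.-Y. Li, G. Chen and Z. Wang, arXiv:2004.14313. For a recent study of the spin-1/2 XY model, see I. V. Lukin, M. O. Luhanko, Yu. V. Slyusarenko and A. G. Sotnikov, arXiv:2605.18982.

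[7] T. A. Sedrakyan, L. I. Glazman and A. Kamenev, *Absence of Bose condensation on lattices with moat bands*, arXiv:1303.7272.

[8] T.-C. Hsieh, H. Ma and L. Radzihovsky, *Helical superfluid in a frustrated honeycomb Bose-Hubbard model*, arXiv:2206.00013.

[9] L. Maisel Licerán, S. H. Boeve and H. T. C. Stoof, *Correlated phases of moat-band excitons in two dimensions*, arXiv:2602.18194.

[10] C.-J. Huang, J. Q. Liu and G. Chen, arXiv:2105.02673.

[11] A. Melin, Ark. Mat. **9**, 117 (1971).

[12] A. Deleporte, *Low-energy spectrum of Toeplitz operators with a miniwell*, arXiv:1610.05902.

[13] M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. **269**, 611 (2007).

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
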